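\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\risk}{\mathfrak{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The cost of estimating a typical state\\ in quantum homodyne tomography with noisy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Homodyne tomography with efficiency $0<\eta<1$ is severely ill-posed: in the worst case a state with fewer than $d$ photons, even a pure one, requires a number of observations exponential in $d$. We show that for typical states the exponential cost is set by the rank instead. At every efficiency, a random state of rank $m$ requires $d^{\Theta(1)}e^{\Theta(m)}$ observations. The upper bound is attained by a convex least squares estimator which does not know the rank. The exponential lower bound holds for all joint measurements made after the loss. At fixed rank we find the exact power of $d$: for $n=d^\theta$, $\theta>3/2$, the optimal squared error is $d^{3/2+o(1)}/n$. We also obtain polynomial rates for almost all states of a natural family in the classes of Aubry, Butucea and Meziani, on which no uniform polynomial rate exists.
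\end{abstract}

\section{Introduction}

A homodyne detector which misses some of the photons blurs its output with Gaussian noise. Recovering the state of the light is then a deconvolution problem, and the existing theory predicts a cost exponential in the photon number. The present paper determines the cost for typical states of a given rank, and finds it to be very different.

\subsection{Quantum states}

A state is a positive operator of trace one on $\cH=L^2(\mathbb R)$. Let $(h_k)_{k\ge0}$ be the Fock basis, $\cH_d$ the span of $h_0,\dots,h_{d-1}$, and $P_d$ the projection onto $\cH_d$. We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Hilbert--Schmidt and operator norms. Scalar products are linear on the right, and $uv^*$ is the operator $w\mapsto\ip vw u$.

The phase space is $\C$. On it, $d\alpha$ denotes Lebesgue measure divided by $\pi$, and $\Z^2$ denotes the Gaussian integers. With $a$ the annihilation operator, $ah_k=\sqrt k\,h_{k-1}$, put
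\[
D(\alpha)=e^{\alpha a^*-\bar\alpha a},\qquad e_\alpha=D(\alpha)h_0,\qquad \chi_X(\xi)=\tr\big(XD(\xi)\big).
\]
The $e_\alpha$ are the coherent states. Up to a change of variables, $\chi_\rho$ is the Fourier transform of the Wigner function of $\rho$. We use the standard facts (see \cite{Leonhardt}) that $D(\alpha)^*aD(\alpha)=a+\alpha$, that $D(\alpha)D(\beta)$ equals $D(\alpha+\beta)$ up to a phase, and that for any unit vector $v$
\begin{equation}\label{moyal}
\|X\|_2^2=\int|\chi_X|^2d\xi,\quad X=\int\chi_X(\xi)D(\xi)^*d\xi,\quad \int D(\alpha)vv^*D(\alpha)^*d\alpha=I.
\end{equation}
For $\Omega\subset\C$ let $T_\Omega=\int_\Omega e_\alpha e_\alpha^*\,d\alpha$, so that $0\le T_\Omega\le I$. If $\Omega=\{|\alpha|^2\le N\}$, then $T_\Omega$ is diagonal in the Fock basis with entries $P(\Gamma_{k+1}\le N)$, where $\Gamma_k$ is a Gamma variable of shape $k$.

We consider two families of states. The first is the class of \cite{ABM},
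\[
\mathcal R(B,r)=\{\rho:\ |\rho_{j,k}|\le e^{-B(j+k)^{r/2}}\text{ for all }j,k\}.
\]
The second is the usual model of a random state of rank $m\le d$ on $\cH_d$ \cite{ZS}: $\pi_{d,m}$ is the law of $GG^*/\|G\|_2^2$, where $G$ is a $d\times m$ matrix of independent standard complex Gaussians. For $m=1$ it is the uniform law on pure states. Under $\pi_{d,m}$ one has $E\|\rho\|_2^2=(d+m)/(dm+1)\le2/m$.

\subsection{Statistical model}

The data are $n$ independent pairs $(Y_\ell,\Phi_\ell)$. The phase $\Phi_\ell$ is uniform on $[0,\pi]$, and
\[
Y_\ell=\sqrt\eta\,X_\ell+\sqrt{(1-\eta)/2}\;\zeta_\ell .
\]
Given $\Phi_\ell=\phi$, the variable $X_\ell$ has the law of the quadrature $\mathbf X_\phi=(e^{i\phi}a^*+e^{-i\phi}a)/\sqrt2$ in the state $\rho$, and $\zeta_\ell$ is an independent standard Gaussian. The efficiency $0<\eta<1$ is known. We set $\tau=(1-\eta)/\eta$ and $Z_\ell=Y_\ell/\sqrt\eta$, so that
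\begin{equation}\label{cf}
E\big[e^{i\sqrt2sZ_\ell}\,\big|\,\Phi_\ell=\phi\big]=\chi_\rho(ise^{i\phi})\,e^{-\tau s^2/2},\qquad s\in\mathbb R.
\end{equation}
Equivalently, an ideal detector measures the attenuated state $\Lambda(\rho)$. Here $\Lambda(X)$ is the partial trace over the second factor of $JXJ^*$, where
\begin{equation}\label{stine}
Jh_k=\sum_{i=0}^k\binom ki^{1/2}\eta^{(k-i)/2}(1-\eta)^{i/2}\,h_{k-i}\otimes h_i .
\end{equation}
One has $\Lambda(D(\alpha)XD(\alpha)^*)=D(\sqrt\eta\alpha)\Lambda(X)D(\sqrt\eta\alpha)^*$.

For ideal detectors, estimation of the density matrix was analysed in \cite{AGG}, and sample bounds polynomial in $d$ are given in \cite{Gandhari,Becker}; see \cite{Mele} for a recent survey of learning with bosonic systems. For noisy detectors, it was debated whether $\eta=1/2$ is a barrier to reconstruction \cite{KHL}. Aubry, Butucea and Meziani \cite{ABM} built consistent estimators for all $\eta$. Their variance bounds are exponential in the size of the matrix, and their rates over $\mathcal R(B,r)$, $r<2$, are slower than any power of $n$. An adaptive estimator is given in \cite{AMP}, and minimax bounds for the Wigner function in \cite{BGA,LMP}. In practice, likelihood methods, which enforce positivity, are reported to be more stable than linear inversion \cite{LR}.

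In the worst case the exponential cost is real, and purity does not remove it. By \eqref{stine},
\begin{equation}\label{worst}
\Lambda(h_0h_k^*)=\eta^{k/2}h_0h_k^* ,
\end{equation}
so at least of the order of $\eta^{-(d-1)/2}$ observations are needed to tell apart the orthogonal states $(h_0\pm h_{d-1})/\sqrt2$.

\subsection{Outline of the results}

We study the normalized $\mathbb L_2$ risk
\[
\risk_n(d,m)=m\,\inf_{\hat\rho}E\|\hat\rho-\rho\|_2^2,\qquad \rho\sim\pi_{d,m}.
\]
Without data it is at most 2. If $\hat\rho$ is a state, $\hat\rho-\rho$ has trace zero and at most $m$ negative eigenvalues. Hence
\begin{equation}\label{trace}
\|\hat\rho-\rho\|_1^2\le4m\|\hat\rho-\rho\|_2^2,
\end{equation}
and our upper bounds also hold in trace norm.

Section~\ref{sec:local} contains the basic tools. The data give access, at a cost $e^{O(R^2)}$, to matrix entries between wave packets at distance $R$ in phase space. A disc of radius $R$ holds about $R^2$ independent packets. When $R^2$ exceeds the rank, positivity forces the local entries to determine all the others, with polynomial amplification of errors.

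In Section~\ref{sec:est} we prove that $\risk_n(d,m)$ becomes small when $\log n$ is of order $m+\log d$, and not before (Theorem~\ref{th:rank}). The upper bound holds near every state of rank $m$, after a small random perturbation. The same method gives a polynomial rate for almost every state of a natural family in $\mathcal R(B,r)$ (Theorem~\ref{th:class}).

In Section~\ref{sec:sharp} we fix the rank and find the exact power of $d$ (Theorem~\ref{th:sharp}): for every $0<\eta<1$,
\[
\risk_n(d,m)=\frac{d^{3/2+o(1)}}{n}\qquad\text{when }n=\lceil d^\theta\rceil,\ \theta>3/2 .
\]
The exponent does not depend on the efficiency, and nothing happens at $\eta=1/2$. To our knowledge these are the first bounds for generic states in the noisy model which are polynomial in the photon number.

Several ingredients have antecedents. That positivity can replace a rank constraint is known for random measurements \cite{KKRT}, and for bands or overlapping blocks of entries \cite{BDK,BY}. Recovering a vector from local correlations by synchronizing phases is a method of ptychography \cite{IPSV}. The stability of Gabor phase retrieval is governed by the connectivity of the spectrogram \cite{GR,FG}. Averaging over paths is borrowed from synchronization on grids \cite{AMMSS}, and bias removal by Taylor expansion with split samples from \cite{KL}. Proposition~\ref{prop:vt} is a form of the van Trees inequality \cite{GL}.

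We treat one mode only. We do not identify the constant in the exponent $\Theta(m)$, and we do not claim that the exponent in Theorem~\ref{th:class} is optimal.

\section{Local entries of a density matrix}\label{sec:local}

The space $D(\alpha)\cH_L$ consists of wave packets lying within a distance of about $\sqrt L$ from $\alpha$.

\begin{lemma}\label{lem:packet}
Let $v\in D(\alpha)\cH_L$ and $v'\in D(\beta)\cH_L$ be unit vectors, with $|\alpha-\beta|\le R$. Then
\begin{enumerate}
\item[(a)] $|\chi_{vv'^*}(\xi)|^2\le\exp(16L+2R^2-|\xi|^2/2)$;
\item[(b)] $\|aa^*v\|\le(|\alpha|+\sqrt L)^2$;
\item[(c)] for $1\le q\le d$, $\displaystyle\ \|(I-P_d)v\|^2\le\frac{(|\alpha|+\sqrt{L-1})^{2q}}{d(d-1)\cdots(d-q+1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $a$ preserves $\cH_L$ and has norm $\sqrt{L-1}$ there. Write $v=D(\alpha)u$, $v'=D(\beta)u'$ and $\zeta=\xi+\alpha-\beta$. Since $D(\zeta)=e^{-|\zeta|^2/2}e^{\zeta a^*}e^{-\bar\zeta a}$,
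\[
|\chi_{vv'^*}(\xi)|^2=|\ip{u'}{D(\zeta)u}|^2\le e^{-|\zeta|^2+4\sqrt L|\zeta|}\le e^{16L-3|\zeta|^2/4}.
\]
As $|\xi|^2\le\frac32|\zeta|^2+3R^2$, this gives (a). For (b), note that $\|aa^*v\|=\|(a+\alpha)(a+\alpha)^*u\|$. For (c), compare $\|a^qv\|\le(|\alpha|+\sqrt{L-1})^q$ with $\|a^qv\|^2=\sum_kk(k-1)\cdots(k-q+1)|v_k|^2$.
\end{proof}

An operator on $\cH_d$ is controlled by its entries in the disc of radius $\sqrt d$.

\begin{lemma}\label{lem:disc}
Let $X=P_dXP_d$ and $\Xi=\sup_{|\alpha|,|\beta|\le\sqrt d}|\ip{e_\alpha}{Xe_\beta}|$. Then $\|X\|_2\le2d\,\Xi$, and for all $\alpha,\beta\in\C$
\[
|\ip{e_\alpha}{Xe_\beta}|\le\Xi\,e^{-(|\alpha|-\sqrt d)_+^2/2-(|\beta|-\sqrt d)_+^2/2}.
\]
\end{lemma}

\begin{proof}
For $k<d$ we have $t_k:=P(\Gamma_{k+1}\le d)\ge1/2$. The integral of $|\ip{e_\alpha}{Xe_\beta}|^2$ over $|\alpha|,|\beta|\le\sqrt d$ equals $\sum t_jt_k|X_{j,k}|^2$ and is at most $d^2\Xi^2$. This proves the first claim.

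For $u\in\cH_d$, $\ip u{e_\alpha}=e^{-|\alpha|^2/2}p(\alpha)$ with $p$ a polynomial of degree less than $d$. By the maximum principle, $|p(\alpha)|\le(|\alpha|/\sqrt d)^d\max_{|\beta|=\sqrt d}|p(\beta)|$ for $|\alpha|\ge\sqrt d$. The function $d\log t-t^2/2$ has a critical point at $\sqrt d$, and its second derivative is at most $-1$. Applying this in each variable proves the second claim.
\end{proof}

The next lemma is where positivity enters. No assumption is made on the rank of $\sigma$.

\begin{lemma}\label{lem:chain}
Let $\rho,\sigma$ be states and $\Delta=\sigma-\rho$. Let $F_0,\dots,F_{\ell+1}$, $\ell\ge1$, be subspaces such that
\[
|\ip v{\Delta v'}|\le\delta\|v\|\|v'\|\qquad\text{for }v\in F_i,\ v'\in F_j,\ |i-j|\le1 .
\]
Let $x\in F_0$ and $y\in F_{\ell+1}$ have norm at most 1, and let $M\ge1$. Suppose that each $F_i$, $1\le i\le\ell$, contains vectors $x_i,y_i$ of norm at most $M$ with $\rho x_i=\rho x$ and $\rho y_i=\rho y$. Then $|\ip x{\Delta y}|\le7\ell^2M^2\delta$.
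\end{lemma}

\begin{proof}
Put $x_0=x$, $y_{\ell+1}=y$, $b_i=x_{i-1}-x_i$ and $c_i=y_{i+1}-y_i$ for $1\le i\le\ell$. Since $\rho b_i=0$, we have $\ip{b_i}{\sigma b_i}=\ip{b_i}{\Delta b_i}\le4M^2\delta$, and the same holds for $c_i$. By the Cauchy--Schwarz inequality for $\sigma\ge0$,
\[
|\ip{b_i}{\Delta c_j}|=|\ip{b_i}{\sigma c_j}|\le4M^2\delta\qquad\text{for all }i,j .
\]
Now $y=y_1+\sum_jc_j$ and $x=x_j+\sum_{i\le j}b_i$, so
\[
\ip x{\Delta y}=\ip x{\Delta y_1}+\sum_j\ip{x_j}{\Delta c_j}+\sum_{i\le j}\ip{b_i}{\Delta c_j}.
\]
The modulus of the right side is at most $(1+2\ell+2\ell(\ell+1))M^2\delta$.
\end{proof}

We will need lattice paths in discs centred at the origin. Decreasing the absolute value of a coordinate keeps a point inside such a disc. So rounding towards zero sends any point of the disc to a lattice point of the disc within distance $\sqrt2$, and monotone lattice paths towards the origin stay in the disc.

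\section{Density matrix estimation}\label{sec:est}

\subsection{Estimation procedure}

For $j\ge1$, let $\mathsf L_jX$ be the operator whose characteristic function is $\chi_X(\xi)\mathbf 1\{|\xi|^2\le j\}$. By \eqref{moyal} and \eqref{cf},
\[
\tilde\rho_j=\frac1n\sum_{\ell=1}^n\int_{-\sqrt j}^{\sqrt j}e^{\tau s^2/2+i\sqrt2sZ_\ell}\,D(ise^{i\Phi_\ell})^*\,|s|\,ds
\]
is an unbiased estimator of $\mathsf L_j\rho$. It is the regularized pattern function estimator of \cite{ABM}, written as an operator. Each summand has operator norm at most $je^{\tau j/2}$. Let $S=(aa^*)^{-1}$, so that $\|S\|_2^2=\pi^2/6$, and define
\begin{align*}
\mathcal C(\sigma)^2&=\sum_{j\ge1}j^{-4}e^{-\tau j}\|S(\mathsf L_j\sigma-\tilde\rho_j)S\|_2^2,\\
\|X\|_*^2&=\sum_{j\ge1}j^{-4}e^{-\tau j}\|S(\mathsf L_jX)S\|_2^2 .
\end{align*}
For $1\le d\le\infty$, let $\hat\rho_d$ minimize the convex contrast $\mathcal C$ over the states on $\cH_d$, to within $n^{-1/2}$; here $\cH_\infty=\cH$. We have $E_\rho\mathcal C(\rho)^2\le(\pi^2/6)^2/n\le3/n$. If $\rho$ is a state on $\cH_d$, then $\|\hat\rho_d-\rho\|_*\le2\mathcal C(\rho)+n^{-1/2}$, and therefore
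\begin{equation}\label{weak}
E_\rho\|\hat\rho_d-\rho\|_*^2\le26/n .
\end{equation}

This weak norm controls local entries. Let $v,v'$ be as in Lemma~\ref{lem:packet}, with $|\alpha|,|\beta|\le\varrho$. Split $X=\mathsf L_jX+(X-\mathsf L_jX)$. Apply part (b) to the first term, and part (a) with \eqref{moyal} to the second. For every integer $j\ge1$ we get
\begin{equation}\label{local}
|\ip v{Xv'}|\le(\varrho+\sqrt L)^4j^2e^{\tau j/2}\|X\|_*+2e^{8L+R^2-j/4}\|X\|_2 .
\end{equation}

\subsection{Typical states of a given rank}

The following three propositions are proved in the Appendix. The first one covers $\pi_{d,m}$ (take $V_0=0$, $t=1$), as well as small perturbations of an arbitrary state of rank at most $m$.

\begin{proposition}\label{prop:stab}
Let $1\le m\le d$ and $t,\omega\in(0,1]$, and let $V_0$ be a $d\times m$ matrix with $\|V_0\|_2\le1$. Let $\rho=VV^*$, where $V$ is $V_0+tG/\sqrt{dm}$ rescaled so that $\|V\|_2=1$. With probability at least $1-\omega$ over $G$, every state $\sigma$ on $\cH_d$ satisfies
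\[
\|\sigma-\rho\|_1^2\le K\|\sigma-\rho\|_*^2,\qquad K=\Big(\frac{2d}{t\omega}\Big)^{C/\eta}e^{56\tau m},
\]
where $C$ is an absolute constant. For such $\rho$, $E_\rho\|\hat\rho_d-\rho\|_1^2\le26K/n$.
\end{proposition}

The experimenter does not have to believe that the rank is small. The set of states $\sigma$ on $\cH_d$ with $\mathcal C(\sigma)^2\le60/n$ is a $95\%$ confidence set, whatever the true state on $\cH_d$. When the true state is as in Proposition~\ref{prop:stab}, the diameter of this set is $O(\sqrt{K/n})$ on the event that it contains $\rho$.

No change of detector can remove the factor exponential in the rank.

\begin{proposition}\label{prop:rank}
Let $100\le m\le d$, $\rho\sim\pi_{d,m}$, and $n\le\frac16\exp\big((1-\eta)\lfloor m/100\rfloor/16\big)$. Every estimator obtained from a measurement of $\Lambda(\rho)^{\otimes n}$ satisfies $m\,E\|\hat\rho-\rho\|_2^2\ge1/256$.
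\end{proposition}

\begin{proposition}\label{prop:vt}
There is $c(\eta)>0$ such that for all $d\ge2$ and $1\le m\le d$,
\[
\risk_n(d,m)\ge\min\Big(\frac18,\ c(\eta)\frac{d^{3/2}}{mn}\Big).
\]
This remains true if the phases are chosen adaptively.
\end{proposition}

\begin{theorem}\label{th:rank}
Let $0<\eta<1$, and let $n^*(d,m)$ be the least $n\ge1$ with $\risk_n(d,m)\le1/300$. There are constants $c,C>0$, depending only on $\eta$, such that for all $d\ge2$ and $1\le m\le d$
\[
c\,d^{1/4}e^{cm}\le n^*(d,m)\le d^Ce^{Cm}.
\]
The upper bound is attained by $\hat\rho_d$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:stab} with $\omega=1/(1200m)$. Since $\|\hat\rho_d-\rho\|_2^2\le2$, we get $\risk_n\le1/600+26mK/n$, which gives the upper bound. Proposition~\ref{prop:rank} gives $n^*\ge c\,e^{cm}$, and Proposition~\ref{prop:vt} gives $n^*\ge c\,d^{1/2}$. The lower bound is their geometric mean.
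\end{proof}

\subsection{Typical pure states in the class $\mathcal R(B,r)$}

Let $0<r<2$ and $w_k=e^{-Bk^{r/2}}$. The two pure states proportional to $h_0\pm w_kh_k$ belong to $\mathcal R(B,r)$ and are at a distance of order $w_k$. By \eqref{worst}, they cannot be told apart from $n$ observations if $k\ge C(\eta)\log n$. Thus the minimax risk over the pure states of the class is at least $\exp(-C(\log n)^{r/2})$. Typical states do much better.

\begin{theorem}\label{th:class}
Let $B>0$ and $0<r<2$. Let $\psi$ be the unit vector proportional to $h_0+\sum_{k\ge1}w_ku_kh_k$, where the $u_k$ are independent and uniform on the unit disc. Then $\rho=\psi\psi^*$ belongs to $\mathcal R(B,r)$, and for almost every $(u_k)$
\[
E_\rho\|\hat\rho_\infty-\rho\|_1^2=O(n^{-\eta/8}).
\]
\end{theorem}

\begin{proof}
Membership follows from $|\psi_k|\le w_k$ and $w_jw_k\le w_{j+k}$.

Let $z\in\Z^2\setminus\{0\}$ and $k=|z|^2$. Then $|\ip{e_z}{h_k}|^2=e^{-k}k^k/k!\ge1/(e\sqrt k)$. Conditioning on all coefficients but $u_k$, we see that before normalization $|\ip{e_z}\psi|^2\le w_k^2k^{-3}$ has probability at most $e|z|^{-5}$. By the Borel--Cantelli lemma, there is almost surely a $c>0$ such that
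\[
|\ip{e_z}\psi|^2\ge c\,w_{|z|^2}^2\,(1+|z|^2)^{-3}\qquad\text{for all }z\in\Z^2 .
\]
Fix such a $\psi$. Let $\mu=1/(4+8\tau)$, which exceeds $\eta/8$. Choose an integer $N\asymp(\log n)^{2/r}$ with $w_N^2=n^{-\mu+o(1)}$. Put $\Omega=\{|\alpha|^2\le N\}$ and $\Delta=\hat\rho_\infty-\rho$.

Join $\alpha,\beta\in\Omega$ by a lattice path in $\Omega$ with $O(\sqrt N)$ points. Apply Lemma~\ref{lem:chain} to the lines $\C e_z$ along this path, with $x=e_\alpha$, $y=e_\beta$ and $M^2=n^{\mu+o(1)}$. Bound $\delta$ by \eqref{local} with $L=1$, $R=\sqrt2$ and $j=\lceil8\mu\log n\rceil$. By \eqref{weak} this bound has expectation $n^{-2\mu+o(1)}$. Hence
\[
\delta':=|\ip{T_\Omega\psi}{\Delta T_\Omega\psi}|\le N\sup_{\alpha,\beta\in\Omega}|\ip{e_\alpha}{\Delta e_\beta}|
\quad\text{satisfies}\quad E\delta'\le n^{-\mu+o(1)} .
\]
Let $p=\ip\psi{T_\Omega\psi}$. For each $s\in(0,1)$ we have $1-p\le\sum_{k\ge(1-s)N}w_k^2+e^{-c(s)N}$. Since $N/\log n\to\infty$, this gives $1-p\le n^{-\mu+o(1)}$.

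As $\|T_\Omega\psi\|^2\le p$, the unit vector $v$ proportional to $T_\Omega\psi$ satisfies $\ip v{\rho v}\ge p$ and $\ip v{\hat\rho_\infty v}\ge p-\delta'/p$. Any state $\sigma$ satisfies $\|\sigma-vv^*\|_1^2\le4(1-\ip v{\sigma v})$. Therefore $\|\Delta\|_1^2\le16(1-p)+8\delta'/p$.
\end{proof}

\section{The exact rate at fixed rank}\label{sec:sharp}

Lemma~\ref{lem:chain} lets errors add up along paths of length $\sqrt d$, which costs powers of $d$. To avoid this we average over many paths, so that random errors cancel. This requires local estimates with almost no bias, although the deconvolution has to be cut off at low frequencies. We remove the bias by predicting the high frequencies from the low ones, using the rank. The resulting estimator differs from $\hat\rho_d$ and depends on $m$.

\begin{proposition}\label{prop:sharp}
Fix $0<\eta<1$, $m\ge1$ and $\theta>3/2$. For $n=\lceil d^\theta\rceil$ and $d\to\infty$, we have $\risk_n(d,m)\le d^{3/2+o(1)}/n$.
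\end{proposition}

The proof is in the Appendix.

\begin{theorem}\label{th:sharp}
Fix $0<\eta<1$ and $m\ge1$, and let $d\to\infty$. If $n=O(d^{3/2})$, then $\risk_n(d,m)$ stays bounded away from zero. If $n=\lceil d^\theta\rceil$ with $\theta>3/2$, then
\[
\risk_n(d,m)=d^{3/2-\theta+o(1)} .
\]
The same statements hold for the squared trace norm risk.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:vt} and~\ref{prop:sharp}. For the trace norm, use $\|\cdot\|_2\le\|\cdot\|_1$ and \eqref{trace}.
\end{proof}

\section{Appendix}

We write $E_z$ for the restriction of $D(z)$ to $\cH_L\simeq\C^L$, and
\[
\cZ(t)=\{z\in\Z^2:|z|\le\sqrt d-t\}.
\]
We use twice the following elementary fact. The least singular value of a matrix with $m$ columns is at least $m^{-1/2}$ times the least distance from a column to the span of the others.

\subsection{Proof of Proposition~\ref{prop:stab}}

Take $L=m$. The set $\cZ(\sqrt m)$ has at most $4d$ points. For $z$ in this set, $|z|+\sqrt{m-1}\le\sqrt d-1/(2\sqrt m)$. Lemma~\ref{lem:packet}(c) with $q=1$ then gives $E_z^*P_dE_z\ge I/(2d)$.

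So the square matrix $E_z^*(V_0+tG/\sqrt{dm})$ has independent Gaussian columns, with covariance at least $t^2I/(2d^3)$. The distance from one column to the span of the others is at most $x$ with probability at most $2d^3x^2/t^2$. Hence the least singular value is at most $x$ with probability at most $2d^5x^2/t^2$. Take $x^2=\omega t^2/(16d^6)$ and sum over $z$. Also, by Markov's inequality, $\|V_0+tG/\sqrt{dm}\|_2^2\le6/\omega$ with probability at least $1-\omega/2$. Altogether, with probability at least $1-\omega$,
\[
\|(V^*E_z)^{-1}\|^2\le M^2:=\frac{96d^6}{t^2\omega^2}\qquad\text{for all }z\in\cZ(\sqrt m).
\]

Assume this from now on, and put $\Delta=\sigma-\rho$. Let $|\alpha|,|\beta|\le\sqrt d$. Each of these points lies within $R=\sqrt m+\sqrt2$ of $\cZ(\sqrt m)$, and $R^2\le6m$. Join the two corresponding lattice points through the origin by a path $z_1,\dots,z_\ell$ in $\cZ(\sqrt m)$, with $\ell\le4\sqrt d$. Apply Lemma~\ref{lem:chain} with
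\[
F_0=\C e_\alpha,\quad F_i=D(z_i)\cH_m,\quad F_{\ell+1}=\C e_\beta,\quad x_i=E_{z_i}(V^*E_{z_i})^{-1}V^*e_\alpha,
\]
and with $y_i$ defined in the same way from $e_\beta$. Together with \eqref{local} and Lemma~\ref{lem:disc}, this gives
\[
\|\Delta\|_2\le\kappa\big(16d^2j^2e^{\tau j/2}\|\Delta\|_*+2e^{14m-j/4}\|\Delta\|_2\big),\qquad\kappa=224d^2M^2 .
\]
For $j=\lceil56m+4\log(4\kappa)\rceil$, the last term contributes at most $\|\Delta\|_2/2$ and can be absorbed on the left. Thus $\|\Delta\|_2\le32\kappa d^2j^2e^{\tau j/2}\|\Delta\|_*$. Since $e^{\tau j}\le e^{\tau}(4\kappa)^{4\tau}e^{56\tau m}$ and $1+\tau=1/\eta$, the claims follow from \eqref{trace} and \eqref{weak}.

\subsection{Proof of Proposition~\ref{prop:rank}}

For each location $\alpha$ we construct a transformation which preserves $\pi_{d,m}$, changes the state near $\alpha$, and is almost invisible after the loss.

Put $L=\lfloor m/100\rfloor$ and $l=\lceil(1-\eta)L/2\rceil\le L$. Fix $|\alpha|\le\sqrt d/4$. By Lemma~\ref{lem:packet}(c) with $q=d$, and since $d!\ge(d/e)^d$,
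\begin{equation}\label{inside}
\|(I-P_d)v\|\le(0.35\sqrt e)^d\le e^{-d/2}\qquad\text{for unit }v\in D(\alpha)\cH_l .
\end{equation}
Let $\Pi$ and $\Pi'$ be the orthogonal projections onto $P_dD(\alpha)\cH_l$ and $P_dD(\alpha)\cH_L$. The first has rank $l$. Put $\Pi_1=\Pi'-\Pi$ and $\Pi_2=P_d-\Pi'$. The matrices $\Pi G$, $\Pi_1G$ and $\Pi_2G$ are independent. Let $Q$ be the projection of $\C^m$ onto the kernel of $\Pi_1G$, so that $\operatorname{rank}Q\ge m-L$. Define
\[
G'=\Pi G(I-2Q)+\Pi_1G+\Pi_2G,\qquad\rho'=G'G'^*/\|G'\|_2^2 .
\]
The matrix $I-2Q$ is unitary and depends only on $\Pi_1G$. Hence $G'$ has the same law and the same norm as $G$. Since $\Pi_1GQ=0$, multiplying out gives
\[
\rho-\rho'=X+X^*,\qquad X=2\,\Pi GQG^*\Pi_2/\|G\|_2^2,\qquad\|X\|_1\le1 .
\]

\paragraph{The change is invisible.}
Let $v\in\cH_l$ and $y\perp\cH_L$ be unit vectors. By \eqref{stine}, $Jv=(I\otimes P_l)Jv$. Therefore, by Chernoff's bound,
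\[
\|\Lambda(vy^*)\|_1\le\|(I\otimes P_l)Jy\|\le P\big(\mathrm{Bin}(L,1-\eta)<l\big)^{1/2}\le e^{-(1-\eta)L/16}.
\]
By covariance of $\Lambda$, the same bound holds for $v\in D(\alpha)\cH_l$ and $y\perp D(\alpha)\cH_L$.

In the singular value decomposition of $X$, the right vectors lie in the range of $\Pi_2$ and so are orthogonal to $D(\alpha)\cH_L$. By \eqref{inside}, the left vectors are within $2e^{-d/2}$ of unit vectors of $D(\alpha)\cH_l$. Hence
\[
\|\Lambda(\rho-\rho')\|_1\le6e^{-(1-\eta)L/16}\le1/n .
\]
For any measurement of $n$ copies, the two laws of the outcome are thus at total variation distance at most $1/2$.

\paragraph{The change is large.}
The direction of $G$ is independent of its norm, so
\[
E\|X\|_2^2=\frac{4E\|\Pi GQG^*\Pi_2\|_2^2}{E\|G\|_2^4}\ge\frac{4l(m-L)(d-L)}{dm(dm+1)}\ge\frac l{dm}.
\]
Since $\Pi(\rho-\rho')=X$, the two-point argument gives, for each $G$,
\[
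E_\rho\|\Pi(\hat\rho-\rho)\|_2^2+E_{\rho'}\|\Pi(\hat\rho-\rho')\|_2^2\ge\tfrac14\|X\|_2^2 .
\]
Averaging over $G$ yields $E\|\Pi(\hat\rho-\rho)\|_2^2\ge l/(8dm)$.

\paragraph{Summation over $\alpha$.}
Write $\Pi=\Pi_\alpha$. By \eqref{inside}, $\|\Pi_\alpha w\|^2\le2\|P_lD(\alpha)^*P_dw\|^2$ for every $w$. With \eqref{moyal}, this shows that $\int_{|\alpha|\le\sqrt d/4}\Pi_\alpha\,d\alpha\le2l\,I$. The disc has measure $d/16$. Hence
\[
2l\,E\|\hat\rho-\rho\|_2^2\ge\frac d{16}\cdot\frac l{8dm},
\]
which is the claim.

\subsection{Proof of Proposition~\ref{prop:vt}}

After a projection we may assume that $\hat\rho$ is a state on $\cH_d$. All operators below act on $\cH_d$. Given $\Phi=\phi$, the density of $Z$ is $p=\tr(\rho M_{x,\phi})>0$, where $M_{x,\phi}=P_d\,g(x-\mathbf X_\phi)P_d$ and $g$ is the $N(0,\tau/2)$ density. Since $\|\mathbf X_\phi P_d\|^2\le2d$, Chebyshev's inequality gives $\|M_{x,\phi}\|\le\|g\|_\infty\min(1,8d/x^2)+g(x/2)$. Therefore
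\[
\mathcal I:=\sup_\phi\int\|M_{x,\phi}\|\,dx\le C(\eta)\sqrt d .
\]

Let $(H_b)$ be an orthonormal basis of the Hermitian operators. Let $\partial_b$ be the derivative along the flow $\rho\mapsto e^{itH_b}\rho e^{-itH_b}$, and let $s_b$ be the corresponding score of the sample. From $\sum_bH_bXH_b=\tr(X)I$ we get
\[
\sum_b\partial_b^2\rho=-2d(\rho-I/d),\qquad\sum_b\|\partial_b\rho\|_2^2=2d\|\rho-I/d\|_2^2 .
\]
The law $\pi_{d,m}$ is unitarily invariant, so $E\,\partial_bf(\rho)=0$ for smooth $f$. We apply this to $f(\rho)=E_\rho\tr((\hat\rho-\rho)\partial_b\rho)$, which is a polynomial in $\rho$, and sum over $b$. With $v=E\|\rho-I/d\|_2^2$ and $\Sigma=\sum_bs_b\,\partial_b\rho$, we obtain
\[
2dv=E\tr\Big((\hat\rho-\rho)\big(\Sigma-2d(\rho-I/d)\big)\Big).
\]
The operator $\Sigma$ is a sum of $n$ martingale differences of the form $[\rho,[\rho,M]]/p$, with $M=M_{Z_\ell,\Phi_\ell}$. Each has squared Hilbert--Schmidt norm at most $16\|M\rho\|_2^2/p^2\le16\|M\|/p$. Hence $E\|\Sigma\|_2^2\le16n\mathcal I$. By the Cauchy--Schwarz inequality,
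\[
E\|\hat\rho-\rho\|_2^2\ge\frac{4d^2v^2}{(4\sqrt{n\mathcal I}+2d\sqrt v)^2}\ge\min\Big(\frac v4,\frac{d^2v^2}{16n\mathcal I}\Big).
\]
Finally, $v=(d^2-1)/(d(dm+1))\ge1/(2m)$.

\subsection{Proof of Proposition~\ref{prop:sharp}}

Fix $\nu>0$ so small that, for large $d$,
\[
\varepsilon:=d^{2\tau\nu}\big(d^{3/2}/n\big)^{1/2}\le d^{-2\nu}.
\]
We shall estimate $\rho$ with an error of about $d^{2\nu}\varepsilon$, and then let $\nu\to0$.

We write $A\prec A'$ if $A\le C_sd^sA'$ for every $s>0$. The constants may depend on $\eta,m,\theta,\nu$ and on the order of a moment, but on nothing else. A quantity is \emph{negligible} if it is $O(d^{-s})$ for every $s$. Put
\[
L=\Big\lceil\frac{\log d}{\sqrt{\log\log d}}\Big\rceil,\qquad W=\log^3d,\qquad\lambda=\frac1{2m^2},\qquad\delta_0=d^{-\theta-2}.
\]
The point of this choice of $L$ is that $e^L\prec1$ while $1/L!$ is negligible. In particular, if $|\alpha-z|\le1$, then
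\begin{equation}\label{cell}
\|e_\alpha-E_zE_z^*e_\alpha\|^2\le1/L!\quad\text{is negligible.}
\end{equation}

\subsubsection*{Good states}

Let $V=G/\|G\|_2$, $U_z=\sqrt d\,E_z^*V$, and $K_{zz'}=U_zU_{z'}^*=d\,E_z^*\rho E_{z'}$. Call $\rho$ \emph{good} if
\[
\|K_{zz}\|\le W\ \text{ for }z\in\cZ(-1),\qquad U_z^*U_z\ge\lambda I\ \text{ for }z\in\cZ(\sqrt L+2).
\]
This fails with negligible probability. Indeed, outside an event of negligible probability, $dm/2\le\|G\|_2^2\le2dm$ and $\|G^*D(z)h_k\|^2\le\log^2d$ for all $z\in\cZ(-1)$ and $k<L$. This gives the first condition. For $z\in\cZ(\sqrt L+2)$, Lemma~\ref{lem:packet}(c) with $q=\lfloor\sqrt d\rfloor$ gives $E_z^*P_dE_z\ge I/2$. So a column of $E_z^*G$ is within distance 1 of the span of the others with probability at most $2^L/(L-m+1)!$. This gives the second condition.

From now on $\rho$ is a fixed good state, and probabilities refer to the data. We record three consequences.

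First, by \eqref{cell} and Lemma~\ref{lem:disc},
\begin{equation}\label{flat}
d\,|\ip{e_\alpha}{\rho e_\beta}|\prec e^{-(|\alpha|-\sqrt d)_+^2/2-(|\beta|-\sqrt d)_+^2/2}.
\end{equation}
Given $\Phi=\phi$, the density of $X+N(0,1/2)$ is a marginal of the Husimi density $\ip{e_\alpha}{\rho e_\alpha}$, and so it is $\prec d^{-1/2}$. The density $p(x|\phi)$ of $Z=X+N(0,\tau/2)$ is at most $\tau^{-1/2}$ times this marginal if $\tau\le1$, and is a convolution of it if $\tau>1$. Thus
\begin{equation}\label{dens}
\sup_{x,\phi}p(x|\phi)\prec d^{-1/2}.
\end{equation}

Second, for $z,z'\in\cZ(\sqrt L+2)$, define the transfer matrices
\[
\Theta_{zz'}=U_zU_{z'}^+=K_{zz'}K_{z'z'}^+,
\]
where $+$ denotes the Moore--Penrose inverse. They satisfy $\Theta_{zz'}\Theta_{z'z''}=\Theta_{zz''}$ and $\|\Theta_{zz'}\|\le\kappa:=\sqrt{W/\lambda}\prec1$. Consider a product of $\ell$ of them along a path, and perturb each factor by at most $s$ in norm, with $\ell\kappa s\le1$. On expanding, each run of unperturbed factors collapses into a single $\Theta$. So the product changes by at most
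\begin{equation}\label{prod}
\kappa\big((1+\kappa s)^\ell-1\big)\le2\ell\kappa^2s .
\end{equation}

Third, for these $z$ the spectrum of $K_{zz}$ lies in $\{0\}\cup[\lambda,W]$. Hence $K_{zz}^+=g(K_{zz})$, where
\[
g(K)=\frac1{2\pi i}\oint\zeta^{-1}(\zeta-K)^{-1}d\zeta
\]
is taken over the circle with diameter $[\lambda/2,W+\lambda]$. The map $g$ does not depend on $\rho$. It is holomorphic, and of norm $\prec1$, for $\|K-K_{zz}\|\le\lambda/4$.

\subsubsection*{Removing bias}

We split the sample into a large but bounded number of batches of equal size. Let $x$ be a complex vector depending on $\rho$, with at most $d^2$ coordinates. We say that $x$ is \emph{estimable with bias $\delta$} if some statistic $\hat x$, computed from a bounded number of batches, satisfies
\[
\|E\hat x-x\|_\infty\prec\delta,\qquad\big(E|\ip c{\hat x-E\hat x}|^p\big)^{1/p}\prec\varepsilon\|c\|_2
\]
for every fixed $p$ and all vectors $c$, uniformly over good states. Taking $p$ large shows that all the $L^p$ norms of $\|\hat x-E\hat x\|_\infty$ are then $\prec\varepsilon$.

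\begin{lemma}\label{lem:taylor}
Let $x$ be estimable with bias $\delta$. Let $F$ be a holomorphic map, not depending on $\rho$, with at most $d^2$ coordinates. Suppose that its domain contains the ball $\|w-x\|_\infty\le\varrho$, where $\varepsilon+\delta\le d^{-s}\varrho$ for a fixed $s>0$. Suppose that on this ball
\[
\|F\|_\infty\prec1,\qquad\|F'\|_{\ell^\infty\to\ell^\infty}\prec\gamma,\qquad\|F'\|_{\ell^2\to\ell^2}\prec1 .
\]
Then $F(x)$ is estimable with bias $\gamma\delta+\delta_0$.
\end{lemma}

\begin{proof}
Take independent copies $\hat x^0,\dots,\hat x^N$ of $\hat x$, where $N$ is a large constant. Put $\bar x=E\hat x$, $w_i=\hat x^i-\hat x^0$, and
\[
\tilde F=\sum_{q=0}^N\frac1{q!}F^{(q)}(\hat x^0)[w_1,\dots,w_q].
\]
The estimator is $\tilde F$ if this is defined and $\|\tilde F\|_\infty\le d$, and 0 otherwise.

The event $\|\hat x^0-x\|_\infty>d^{-s/2}\varrho$ has negligible probability. It thus contributes negligibly to all moments of the estimator, and we condition on a value of $\hat x^0$ outside it. All moments of $\|w_i\|_\infty/\varrho$ are then $\prec1$. Cauchy's inequalities, applied to $F$ and to $F'$, give
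\begin{align*}
\|F^{(q)}(\hat x^0)[w_1,\dots,w_q]\|_\infty&\prec\prod_{i\le q}\frac{\|w_i\|_\infty}\varrho,\\
\|F^{(q)}(\hat x^0)[u_1,\dots,u_{q-1},\cdot\,]\|_{\ell^2\to\ell^2}&\prec\prod_{i<q}\frac{\|u_i\|_\infty}\varrho .
\end{align*}
By the first bound all moments of $\|\tilde F\|_\infty$ are $\prec1$, so the truncation at $d$ has a negligible effect.

By independence, the conditional mean of $\tilde F$ is the Taylor polynomial of $F$ at $\hat x^0$, evaluated at $\bar x$. For $N$ large it is within $\delta_0$ of $F(\bar x)$. Since $\|F(\bar x)-F(x)\|_\infty\prec\gamma\delta$, the bias is as claimed.

To bound the fluctuations of $\ip c{\tilde F}$, replace $w_1,\dots,w_q$ one at a time by their conditional mean $\bar x-\hat x^0$. Given the other copies, each difference is a linear form in $\hat x^i-\bar x$. By the second bound, the $\ell^2$ norm of its coefficients has all $L^p$ norms $\prec\|c\|_2$. So each difference has $L^p$ norm $\prec\varepsilon\|c\|_2$. The dependence of the conditional mean on $\hat x^0$ adds at most $2\delta_0\|c\|_1\le\varepsilon\|c\|_2$.
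\end{proof}

\subsubsection*{Step 1: low frequencies}

Consider the operators $A=(D(z)h_k)(D(z')h_{k'})^*$ with $k,k'<L$, $z,z'\in\cZ(-1)$ and $|z-z'|\le\sqrt L+5$. The numbers $d\tr(A^*\rho)$ are the entries of the corresponding blocks $K_{zz'}$.

Fix a smooth radial function $\mu:\C\to[0,1]$, equal to 1 on $|\xi|\le1$ and to 0 on $|\xi|\ge2$, whose Fourier transform is $O(e^{-\sqrt{|w|}})$. A Gevrey cutoff has this property. Let $j=\nu\log d$, and split $A=A^<+A^>$ with $\chi_{A^<}(\xi)=\mu(\xi/\sqrt j)\chi_A(\xi)$. We claim that
\[
y=\big(d\tr(A^{<*}\rho)\big)_A\quad\text{is estimable with bias }0 .
\]

For $Y=\sum_Ac_AA^<$, put
\[
f_Y(x,\phi)=\int\overline{\chi_Y(ise^{i\phi})}\;e^{\tau s^2/2+i\sqrt2sx}\,|s|\,ds .
\]
By \eqref{moyal} and \eqref{cf}, $Ef_Y(Z,\Phi)=\tr(Y^*\rho)$. We let $\hat y_A$ be $d$ times the mean of $f_{A^<}$ over a batch.

Up to a phase, each $A$ equals $D(z)A_0D(z)^*$, where $A_0$ is one of $O(L^3)$ fixed operators with $|\chi_{A_0}|\le1$. Moreover,
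\begin{equation}\label{shift}
\chi_{D(z)A_0D(z)^*}(\xi)=e^{2i\,\mathrm{Im}(\xi\bar z)}\chi_{A_0}(\xi).
\end{equation}
For $z\in\Z^2$ these exponentials are orthogonal on every square of side $\pi$ parallel to the axes. The support of $\chi_Y$ is covered by $O(j)$ such squares. Hence $\int|\chi_Y|^2d\xi\prec\|c\|_2^2$. By \eqref{dens} and Plancherel's formula in $x$,
\[
E|f_Y|^2\prec d^{-1/2}\int|\chi_Y|^2e^{\tau|\xi|^2}|\xi|\,d\xi\prec d^{-1/2}e^{4\tau j}\|c\|_2^2 .
\]
Also $\|f_Y\|_\infty\prec e^{2\tau j}\|c\|_1\prec e^{2\tau j}\sqrt d\,\|c\|_2$. By Bernstein's inequality, the $L^p$ norms of $\ip c{\hat y-y}$ are
\[
\prec e^{2\tau j}\big((d^{3/2}/n)^{1/2}+d^{3/2}/n\big)\|c\|_2\prec\varepsilon\|c\|_2 .
\]
This proves the claim.

\subsubsection*{Step 2: high frequencies}

The operator $A^>$ is small and localized. By Lemma~\ref{lem:packet}(a), $\|A^>\|_2\prec e^{-j/4}=d^{-\nu/4}$.

Let $\Omega_z$ be the union of the unit squares centred at the lattice points within distance $W$ of $z$. By \eqref{shift}, $A^<=\int\varphi(w)D(w)AD(w)^*dw$, where $\varphi$ is a Fourier transform of $\mu(\cdot/\sqrt j)$. The integral of $|\varphi|$ is bounded, and its part over $|w|>W/2$ is negligible. For a unit vector $v\in D(\beta)\cH_L$, Lemma~\ref{lem:packet}(a) gives $|\ip{e_\alpha}v|^2\le e^{16L-|\alpha-\beta|^2/2}$. So $\|(I-T_{\Omega_z})v\|$ is negligible when $|\beta-z|\le2W/3$. It follows that $\|A^>-T_{\Omega_z}A^>T_{\Omega_z}\|_2$ is negligible. Thus, for $\|X\|_2\le2$,
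\begin{equation}\label{high}
\tr(A^{>*}X)=\iint_{\Omega_z\times\Omega_z}\overline{\ip{e_\alpha}{A^>e_\beta}}\,\ip{e_\alpha}{Xe_\beta}\,d\alpha\,d\beta+\text{negligible},
\end{equation}
where the known kernel satisfies $|\ip{e_\alpha}{A^>e_\beta}|\prec d^{-\nu/4}$.

For $t\ge W$, let $x_t$ be the vector of entries of the blocks $K_{zz'}$ with $z,z'\in\cZ(t)$ and $|z-z'|\le1$. By \eqref{high} and \eqref{flat}, the relevant coordinates of $\hat y$ show that $x_W$ is estimable with bias $d^{-\nu/4}$.

Now take $X=\rho$ and $z\in\cZ(t+W)$ in \eqref{high}. Let $z_1,z_2$ be the lattice points nearest to $\alpha,\beta$. By \eqref{cell}, we may replace $d\ip{e_\alpha}{\rho e_\beta}$ by $\ip{E_{z_1}^*e_\alpha}{K_{z_1z_2}E_{z_2}^*e_\beta}$. Here $K_{z_1z_2}=\Theta_{z_1z_2}K_{z_2z_2}$. The matrix $\Theta_{z_1z_2}$ is the product of the matrices $K_{uu'}g(K_{u'u'})$ over the edges $(u,u')$ of a lattice path through $z$. This path has at most $3W$ edges and stays within distance $W$ of $z$, hence in $\cZ(t)$. We have obtained an identity
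\[
x_{t+W}=y+H(x_t)+\text{negligible},
\]
where $y$ is restricted to the relevant coordinates and $H$ is a holomorphic map not depending on $\rho$.

By \eqref{prod}, we have $\|H\|_\infty\prec d^{-\nu/4}$ on a ball around $x_t$ whose radius is a fixed negative power of $W$. Each coordinate of $H$ depends on $\prec1$ variables, and each variable enters $\prec1$ coordinates. By Cauchy's inequalities, both operator norms of $H'$ are therefore $\prec d^{-\nu/4}$ on the ball of half that radius.

By Lemma~\ref{lem:taylor}, if $x_t$ is estimable with bias $\delta\le d^{-\nu/4}$, then $x_{t+W}$ is estimable with bias $d^{-\nu/4}\delta+\delta_0$. After a bounded number of iterations, $x_{t_0}$ is estimable with bias $\delta_0$, for some $t_0=O(W)$. We apply the lemma once more, to the map $K\mapsto(K_{zz'}g(K_{z'z'}))_{z,z'}$. This shows that the vector of the $\Theta_{zz'}$, for neighbours $z,z'$ in $\cZ(t_0)$, is estimable with bias $\delta_0$.

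\subsubsection*{Step 3: long distances}

Let $b=\lceil d^\nu\rceil$. Let $q_*$ be the largest integer with $t_0+10b^{q_*}\le\sqrt d/2$; it is bounded. For $0\le q\le q_*$, put
\[
\cZ_q=b^q\Z^2\cap\cZ(t_0+10b^q).
\]
Let $\Theta^{[q]}$ be the vector of the $\Theta_{zz'}$ with $z,z'\in\cZ_q$ and $|z-z'|=b^q$. We show by induction that $\Theta^{[q]}$ is estimable with bias $b^q\delta_0$. Step 2 gives the case $q=0$.

Consider an edge of $\cZ_{q+1}$. In suitable coordinates, with unit length $b^q$, it goes from $(0,0)$ to $(b,0)$. For $h=1,\dots,b$, take the staircase path through the points
\[
\big(i,\lfloor hu_i/b\rfloor\big),\qquad u_i=\min(i,b-i),\quad0\le i\le b .
\]
These paths lie in $\cZ_q$ and have at most $2b$ edges. As $h$ varies, the $i$th point takes at most $u_i+1$ values, each with frequency $O(1/(1+u_i))$. So the fraction $\pi(e)$ of paths which use a given edge $e$ satisfies
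\[
\sum_e\pi(e)\le2b,\qquad\sum_e\pi(e)^2=O(\log b).
\]
Let $F$ assign to each edge of $\cZ_{q+1}$ the average, over its $b$ paths, of the product of the matrices along the path. Then $F(\Theta^{[q]})=\Theta^{[q+1]}$.

On the ball of radius $\varrho=1/(2b\kappa L)$ around $\Theta^{[q]}$, all partial products have norm at most $3\kappa$, by \eqref{prod}. The derivative of one block of $F$ in a direction $(w_e)$ therefore has norm at most $9\kappa^2\sum_e\pi(e)\|w_e\|$. This gives $\|F'\|_{\ell^\infty\to\ell^\infty}\prec b$. Each edge of $\cZ_q$ serves a bounded number of edges of $\cZ_{q+1}$, so the Cauchy--Schwarz inequality gives $\|F'\|_{\ell^2\to\ell^2}\prec1$. Since $\varepsilon\le d^{-2\nu}$, Lemma~\ref{lem:taylor} applies and completes the induction.

All these biases are at most $\varepsilon$. So, outside an event of negligible probability, the matrices in every $\Theta^{[q]}$, the matrix $K_{00}$, and the coordinates of $y$ are all estimated to within $d^{\nu/2}\varepsilon$. We work outside this event from now on.

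From a point of $\cZ_q$, a monotone path of $O(b)$ edges of $\cZ_q$ reaches $\cZ_{q+1}$, or reaches the origin if $q=q_*$. Hence, for $z\in\cZ_0$, the matrix $\Theta_{z0}$ is a product of $O(b)$ estimated matrices. We now use \eqref{prod} and the identity $K_{z_1z_2}=\Theta_{z_10}K_{00}\Theta_{z_20}^*$. They provide estimators such that, for large $d$,
\[
\|\hat K_{z_1z_2}-K_{z_1z_2}\|\le d^{2\nu}\varepsilon\qquad\text{for all }z_1,z_2\in\cZ_0 .
\]

\subsubsection*{Step 4: the edge of the disc}

Let $\hat\rho$ be a state on $\cH_d$ which minimizes the maximum of the quantities
\[
|d\tr(A^{<*}\hat\rho)-\hat y_A|\qquad\text{and}\qquad\|d\,E_{z_1}^*\hat\rho E_{z_2}-\hat K_{z_1z_2}\|,
\]
over all $A$ as in Step 1 and all $z_1,z_2\in\cZ_0$. At $\rho$ this maximum is at most $d^{2\nu}\varepsilon$. Put $\Delta=\hat\rho-\rho$ and
\[
\Xi=d\sup_{\alpha,\beta\in\C}|\ip{e_\alpha}{\Delta e_\beta}| .
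\]
By Lemma~\ref{lem:disc}, the supremum may be restricted to $|\alpha|,|\beta|\le\sqrt d$. By the definition of $\hat\rho$, and by \eqref{high} with $X=\Delta$,
\begin{equation}\label{blocks}
d\,\|E_z^*\Delta E_{z'}\|\prec d^{2\nu}\varepsilon+d^{-\nu/4}\Xi .
\end{equation}
This holds when $z,z'\in\cZ(-1)$ and $|z-z'|\le\sqrt L+5$. It also holds for all $z,z'\in\cZ_0$, however far apart.

Let $|\alpha|,|\beta|\le\sqrt d$. By \eqref{cell}, we may replace $e_\alpha$ by its projection $x$ on $D(z)\cH_L$, where $z$ is the lattice point nearest to $\alpha$. We do the same for $e_\beta$. From $z$, one step of length at most $\sqrt L+5$ reaches $\cZ(\sqrt L+2)$. Then $O(W)$ unit steps towards the origin reach $\cZ_0$. We build the corresponding path from $\beta$, and join the two paths by a single jump inside $\cZ_0$. The bound \eqref{blocks} holds at every step of the resulting chain.

At each intermediate point $u$ of the chain, the vector $x_u=E_u(U_u^*)^+\sqrt d\,V^*x$ satisfies $V^*x_u=V^*x$ and $\|x_u\|\le\kappa$. The same holds for the vector attached to $\beta$. Lemma~\ref{lem:chain}, with $\ell=O(W)$ and $M=\kappa$, now gives
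\[
\Xi\prec d^{2\nu}\varepsilon+d^{-\nu/4}\Xi .
\]
Hence $\Xi\prec d^{2\nu}\varepsilon$, and $\|\Delta\|_2\le2\Xi$ by Lemma~\ref{lem:disc}.

The exceptional events, for the state and for the data, have negligible probability, and $\|\Delta\|_2^2\le2$ always. Therefore
\[
\risk_n(d,m)\prec d^{4\nu}\varepsilon^2=d^{4(1+\tau)\nu}\,\frac{d^{3/2}}n .
\]
Since $\nu$ can be taken arbitrarily small, the proof is complete.

\end{document}
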